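\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Tn}{\mathbb{T}_\theta^n}
\newcommand{\Tf}{\mathbb{T}_\theta^4}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}_0}

\begin{document}

\title[Yamabe Flow for Noncommutative Four-Tori]{Einstein-Hilbert Action and Yamabe Flow for Noncommutative Four-Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fathizadeh and Khalkhali proved that the Einstein-Hilbert action of a conformally flat noncommutative $4$-torus $\Tf$ attains its extremum exactly at the flat metrics. We prove that these metrics attract the whole conformal class under the gradient flow of the action, which is an analogue of the Yamabe flow. The result holds for every $\theta$ and every initial Weyl factor of finite nonzero volume, which need not be smooth, bounded or invertible. The solution is unique, exists for all time, is smooth for $t>0$, and converges to a flat metric at the optimal exponential rate. We also extend the extremum theorem to all dimensions $n\geq 3$, with sharp two-sided bounds, and show that at fixed volume the action has no other critical points.
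\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The curvature of a noncommutative torus is read off from the heat expansion of its Laplacian. Following the Gauss-Bonnet theorem of Connes and Tretkoff \cite{contre}, the scalar curvature of a conformally flat metric was computed in dimension two in \cite{conmos, fatkha2}, and in dimension four by Fathizadeh and Khalkhali \cite{fatkha4}. The latter authors deduced that the Einstein-Hilbert action of $\Tf$ has a fixed sign and vanishes only for constant Weyl factors \cite[Theorem 5.3]{fatkha4}. Fathizadeh \cite{fat} then simplified the curvature formula, computed the gradient of the action, and proposed the study of the associated flow. Formulas for the curvature are now known in every dimension, through the work of Liu \cite{liu}, Ghorbanpour and Khalkhali \cite{ghokha}, and van Nuland, Sukochev and Zanin \cite{nsz}; the first two papers also compute the action. Much less is known about geometric flows. Versions of the Ricci flow on $\mathbb{T}_\theta^2$ were formulated in \cite{bhumar, conmos}, and convergence was proved in a finite dimensional matrix model in \cite{duv}. The nonlinear equations on noncommutative tori solved in \cite{ros, yanyan} are semilinear.

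In this paper we strengthen the extremum theorem of \cite{fatkha4} in two ways. Let $w=e^{-h}$ be the Weyl factor and $S(w)$ the action, taken with the sign of the classical total scalar curvature. Our main result, Theorem \ref{main}, concerns the gradient flow of $2S$ on $\Tf$ for the $L^2$ metric of the conformal class:
\[
\dot w=\frac12\sum_{j=1}^4\big(\partial_j(A_j+A_j^*)+A_jA_j^*\big), \qquad A_j=w^{-1}\partial_j w .
\]
For every $\theta$ and every nonzero positive square integrable $w_0$, there is a unique global solution starting at $w_0$. It is smooth and invertible for $t>0$, and it converges to a constant $\lambda>0$ at the rate $e^{-t/\lambda}$ in every Sobolev norm. For $\theta=0$ this is the Yamabe flow, whose convergence for smooth data is contained in the work of Ye \cite{ye}. In general it is a quasilinear system with non-scalar principal part, to which scalar regularity theory does not apply. We use instead the fact that in dimension four the action is a convex function of $w$.

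The second result holds for all $n\geq3$. With $v=w^{(n-2)/2}$, Theorem \ref{bounds} gives the sharp inequalities
\[
\frac1n\, I(v)\leq S(w)\leq\frac{n-1}{6(n-2)}\,I(v), \qquad I(v)=\sum_{j=1}^n\varphi_0(\partial_jv\,v^{-1}\partial_jv),
\]
and shows that $S$ dominates its classical expression. Theorem \ref{critical} shows that the flat metrics are the only critical points at fixed volume. We prove convergence of the flow only in dimension four.

The plan of the paper is the following. In Section \ref{NCT}, we fix notation and collect some Sobolev inequalities. In Section \ref{EH}, we write the action as a sum of squares and determine its bounds and critical points. In Section \ref{YF}, we introduce the flow and prove a priori estimates, first for the Weyl factor and then for its derivatives. In Section \ref{EC}, we construct the solutions and prove their convergence.

\section{Noncommutative Tori} \label{NCT}

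This section contains the notation and the elementary analysis that we need.

\subsection{Flat geometry and Weyl factors.}

Let $\theta$ be any real skew-symmetric $n\times n$ matrix. The $C^*$-algebra $C(\Tn)$ is universal for unitaries $U_1,\dots,U_n$ with $U_kU_l=e^{2\pi i\theta_{kl}}U_lU_k$. The group $\mathbb{R}^n$ acts on it by $\alpha_s(U^k)=e^{is\cdot k}U^k$, $k\in\mathbb{Z}^n$, and the smooth elements form the algebra $C^\infty(\Tn)$ of series $\sum a_kU^k$ with rapidly decreasing coefficients. We write $\delta_j(U^k)=k_jU^k$, $\triangle=\sum\delta_j^2$ and $\partial_j=i\delta_j$. The derivations $\partial_j$ commute with the involution. The faithful trace $\varphi_0(a)=a_0$ satisfies $\varphi_0\circ\partial_j=0$.

Let $\cH$ be the completion of $C(\Tn)$ for $(a,b)=\varphi_0(b^*a)$. We denote the operator norm by $\|a\|$, and put
\[
\|a\|_p=\varphi_0(|a|^p)^{1/p},\qquad \|da\|_2^2=\sum_j\|\partial_ja\|_2^2 .
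\]
Fourier series give the Poincar\'e inequality $\|a-\varphi_0(a)\|_2\leq\|da\|_2$. Spectral projections are taken in the von Neumann algebra generated by $C(\Tn)$ on $\cH$.

Let $\cP$ be the cone of positive invertible elements of $C^\infty(\Tn)$. For $w\in\cP$, left and right multiplication by $w$ are commuting selfadjoint operators $\mathsf L,\mathsf R$ on $\cH$. Hence there is a finite positive measure $\mu_w$ on $\mathrm{Sp}(w)^2$ such that
\[
\int f(x)g(y)\,d\mu_w=\sum_j\varphi_0\big(f(w)\,\partial_jw\,g(w)\,\partial_jw\big).
\]
It is symmetric in $x,y$. Write $f[x,y]=(f(x)-f(y))/(x-y)$. The chain rule $\partial_jf(w)=f[\mathsf L,\mathsf R]\partial_jw$ holds for polynomials, and by approximation it holds in $\cH$ for all $C^1$ functions. In particular, for real $f$,
\begin{equation}\label{chain}
\|df(w)\|_2^2=\int f[x,y]^2\,d\mu_w .
\end{equation}
Likewise, if $f(w)\in\cP$, then $\mu_{f(w)}$ is the image of $f[x,y]^2\mu_w$ under $f\times f$.

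\subsection{Sobolev spaces on $\Tf$.}

Let $\Lambda=(1+\triangle)^{1/2}$. The space $H^r$ has inner product $(a,b)_r=(\Lambda^ra,\Lambda^rb)$ and norm $|a|_r$. These are weighted $\ell^2$ spaces, so they interpolate as usual and $H^{r'}\subset H^r$ is compact for $r'>r$. From here to the end of this section $n=4$. For $\rho>2$ the space $H^\rho$ embeds continuously in $C(\Tf)$, and we denote by $\cP^\rho$ the set of its elements that are positive and invertible in $C(\Tf)$. It is open in the selfadjoint part of $H^\rho$.

\begin{lemma}\label{sob}
\textnormal{(i)} We have $\|a\|_4\leq C|a|_1$. If $a=a^*\in H^1$ has a support projection of trace at most $1-\eta<1$, then $\|a\|_4^2\leq C\eta^{-1}\|da\|_2^2$.

\textnormal{(ii)} For smooth $a$ and $|\sigma|\leq 3/2$, left and right multiplication by $a$ have norm at most $C(\|a\|+|a|_2)$ on $H^\sigma$.

\textnormal{(iii)} For $\rho>2$ and $0\leq\sigma\leq\rho$ we have $|ab|_\sigma+|ba|_\sigma\leq C|a|_\rho|b|_\sigma$. Inversion is a smooth map of $\cP^\rho$ to itself.

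\textnormal{(iv)} For smooth $a$ and real $s$, the commutator $[\Lambda^s,a]$ is bounded from $H^{s-1}$ to $H^0$.

\begin{proof}
The Fourier coefficients of a product satisfy $|(ab)_k|\leq\sum_l|a_l||b_{k-l}|$. So every bilinear estimate between the spaces $H^r(\mathbb{T}^4)$ holds for $\Tf$ as well. This gives the estimate in (iii) and the classical product laws (see \cite[Chapter 2]{bcd})
\begin{align*}
|ab|_{s+t-2}&\leq C|a|_s|b|_t, && 0<s,t<2,\\
|a^2|_\rho&\leq C|a|_\rho|a|_{\rho'}, && 2<\rho'<\rho .
\end{align*}

For (i), apply the first law with $s=t=1$ to $a^*a$. Under the support condition we have $|\varphi_0(a)|^2\leq(1-\eta)\|a\|_2^2$, so the Poincar\'e inequality gives $\eta\|a\|_2^2\leq\|da\|_2^2$.

Statement (ii) is clear for $\sigma=0$. It follows from (i) and the Leibniz rule for $\sigma=1$, and by interpolation for $\sigma=1/2$. The Leibniz rule and the first law with $\{s,t\}=\{1,3/2\}$ then give $\sigma=3/2$. Duality and interpolation give the rest.

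To finish (iii) we use an argument of Brandenburg \cite{bra}. The second law and interpolation give $|a^2|_\rho\leq C\|a\|^\gamma|a|_\rho^{2-\gamma}$ with $\gamma=1-\rho'/\rho$. Apply this to $a=b^k$, take $k$-th roots, and let $k\to\infty$. We find that the spectral radius of $b$ in the Banach algebra $H^\rho$ is at most $\|b\|$. Taking $b=1-w/\|w\|$ shows that each $w\in\cP^\rho$ is invertible in $H^\rho$, where inversion is smooth.

Finally, (iv) follows from $|\langle k+l\rangle^s-\langle l\rangle^s|\leq C\langle k\rangle^{|s-1|+1}\langle l\rangle^{s-1}$, where $\langle k\rangle=(1+|k|^2)^{1/2}$.
\end{proof}
\end{lemma}

\section{Laplacian and Einstein-Hilbert Action} \label{EH}

In this section the dimension $n\geq3$ is arbitrary. We put the action in a form that displays its sign, and then find its sharp bounds and its critical points.

\subsection{The action for $\Tn$.}

A Weyl factor $w=e^{-h}\in\cP$ describes the metric $w\sum dx_j^2$, with volume form $\varphi(a)=\varphi_0(aw^{n/2})$. Its Laplacian, transported to $\cH$, is \cite{fatkha4, ghokha, hapon}
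\[
\triangle_\varphi=\sum_{j=1}^n w^{-n/4}\,\delta_j\,w^{n/2-1}\,\delta_j\,w^{-n/4}.
\]
Connes' pseudodifferential calculus \cite{con} gives
\[
\mathrm{Trace}(e^{-t\triangle_\varphi})\sim t^{-n/2}\sum_{k\geq0}B_{2k}t^k,\qquad
B_{2k}=\frac1{2\pi i}\int\!\!\int_Ce^{-\lambda}\varphi_0(b_{2k}(\xi,\lambda))\,d\lambda\,d\xi,
\]
where $b_0+b_1+\cdots$ is the symbol of the parametrix of $\triangle_\varphi-\lambda$. The \emph{Einstein-Hilbert action} is
\[
S(w)=\pi^{-n/2}B_2 .
\]
For $\theta=0$ it equals $\frac16(2\pi)^{-n}\int\mathrm{Scal}\,dvol$.

The total curvature of a larger class of metrics is computed in \cite[Section 5]{ghokha}. We give a short derivation of the special form that we need.

\begin{proposition}\label{formula}
Let $v=w^{(n-2)/2}$ and $t_j=1-2j/(n-2)$. Then
\begin{equation}\label{Sformula}
S(w)=\int\frac12\Big(\frac1X+\frac1Y\Big)K_n(\sigma)\,d\mu_v(X,Y),
\end{equation}
where
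\[
\sigma=\frac12\log\frac XY,\qquad K_n(\sigma)=\frac1{2n}\sum_{j=0}^{n-2}\frac{\sinh^2(t_j\sigma)}{\sinh^2\sigma}.
\]

\begin{proof}
The symbol $b_2$ is a finite sum of words in $\xi$, $b_0=(w^{-1}|\xi|^2-\lambda)^{-1}$, powers of $w$ and their derivatives, with two derivatives in each word. Express these derivatives through $\partial_iw$ and $\partial_i\partial_jw$ by Cauchy's formula, and integrate using the rearrangement lemma \cite{conmos, ghokha}. By the symmetries of $|\xi|^2$, only sums over $i=j$ remain. Under $\varphi_0$, the terms with a second derivative take the form $\sum_j\varphi_0(f(w)\partial_j^2w)=-\int f[x,y]\,d\mu_w$, and the others are integrals against $\mu_w$ by cyclicity. Thus, as in \cite{ghokha},
\[
S(w)=\int F(x,y)\,d\mu_w
\]
for a continuous symmetric function $F$ that depends only on $n$.

This computation uses only the Leibniz rule and an invariant trace. The same $F$ therefore serves for $C^\infty(\mathbb{T}^n,M_2(\mathbb{C}))$ with the trace $(2\pi)^{-n}\int\mathrm{tr}$, and we determine it from an example. Let $x_1$ be the first coordinate on $\mathbb{T}^n$, let $x\neq y$ be positive numbers, and take
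\[
w=e^{ix_1J}De^{-ix_1J},\qquad D=\begin{pmatrix}x&0\\0&y\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\mu_w$ has mass $(x-y)^2$ at each of $(x,y)$ and $(y,x)$, so $S=2(x-y)^2F(x,y)$. Put $m=n/2$, $X=x^{m-1}$ and $Y=y^{m-1}$. Conjugation by $e^{ix_1J}$ replaces $w$ by $D$ and $\delta_1$ by $\delta_1+J$. It turns $\triangle_\varphi$ into the constant coefficient operator with symbol $D^{-1}|\xi|^2+\xi_1N_1+N_0$, where
\[
N_1=\frac{X+Y}{(xy)^{m/2}}\,J,\qquad N_0=\mathrm{diag}(Yx^{-m},Xy^{-m}).
\]
Hence $B_2$ is the coefficient of $t$ in $\int\mathrm{tr}\exp(-D^{-1}|\xi|^2-\sqrt t\,\xi_1N_1-tN_0)\,d\xi$. By Duhamel's formula,
\begin{align*}
B_2&=-\pi^m(X+Y)+\frac{(X+Y)^2}{(xy)^m}\int_0^1\!\!\int\xi_1^2\,e^{-|\xi|^2(u/x+(1-u)/y)}\,d\xi\,du\\
&=\pi^m(X+Y)\Big(\frac{X+Y}{nXY}\,\frac{x^m-y^m}{x-y}-1\Big).
\end{align*}
With $x/y=e^{2s}$, so that $\sigma=(n-2)s/2$, the last factor equals
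\[
\frac1n\Big(\frac{\sinh((n-1)s)}{\sinh s}-(n-1)\Big)=\frac1n\sum_{j=0}^{n-2}\big(\cosh((n-2-2j)s)-1\big).
\]
Therefore
\begin{equation}\label{squares}
(x-y)^2F(x,y)=\frac{X+Y}{n}\sum_{j=0}^{n-2}\sinh^2(t_j\sigma).
\end{equation}
Passing from $\mu_w$ to $\mu_v$ and using $(X-Y)^2=4XY\sinh^2\sigma$ gives \eqref{Sformula}.
\end{proof}
\end{proposition}

\subsection{Sharp bounds and critical points.}

We put
\[
I(v)=\sum_j\varphi_0(\partial_jv\,v^{-1}\partial_jv)=\int\frac12\Big(\frac1X+\frac1Y\Big)d\mu_v,
\qquad \kappa_n=\frac{n-1}{6(n-2)}.
\]

\begin{theorem}\label{bounds}
For all $n\geq3$, all $\theta$ and all $w\in\cP$, with $v=w^{(n-2)/2}$, we have
\begin{gather}
\tfrac1n I(v)\leq S(w)\leq\kappa_nI(v), \label{two}\\
S(w)\geq4\kappa_n\|d(v^{1/2})\|_2^2. \label{class}
\end{gather}
In particular $S(w)\geq0$, with equality only for constant $w$. Equality holds in \eqref{class} if and only if $w$ commutes with every $\partial_jw$. The constants $\kappa_n$ and $4\kappa_n$ are optimal, and so is $1/n$ whenever $C(\Tn)$ is noncommutative.

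\begin{proof}
We have $\frac1{2n}\sum t_j^2=\kappa_n$ and $t_j^2\sigma^2\leq\sinh^2(t_j\sigma)\leq t_j^2\sinh^2\sigma$. The two terms with $t_j=\pm1$ contribute $1/n$ to $K_n$. Hence $1/n\leq K_n\leq\kappa_n=K_n(0)$, which gives \eqref{two}.

By \eqref{chain}, the right side of \eqref{class} is $4\kappa_n\int(\sqrt X+\sqrt Y)^{-2}d\mu_v$. The integrand of \eqref{Sformula} divided by this one is
\[
\frac{K_n(\sigma)}{\kappa_n}\cosh\sigma\,\cosh^2\frac\sigma2\ \geq\ \frac{\sigma^2\cosh\sigma}{2(\cosh\sigma-1)}.
\]
The ratio equals $1$ at $\sigma=0$, and a comparison of power series shows that it exceeds $1$ elsewhere. This proves \eqref{class}. Equality means that $\mu_v$, or equivalently $\mu_w$, is carried by the diagonal, that is,
\[
\sum_j\|[w,\partial_jw]\|_2^2=\int(x-y)^2\,d\mu_w=0 .
\]

The constants $\kappa_n$ and $4\kappa_n$ are attained when $w$ is a function of $U_1$. If the algebra is noncommutative, it contains a smooth projection $p\neq0,1$ by the construction in \cite{rie}. Since $p(\partial_jp)p=(1-p)(\partial_jp)(1-p)=0$, the measure $\mu_v$ for $v=1+\ell p$ is carried by $|\sigma|=\frac12\log(1+\ell)$. Thus $S/I\to1/n$ as $\ell\to\infty$.
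\end{proof}
\end{theorem}

\begin{remark}
The two constants in \eqref{two} agree exactly when $n=3,4$. For $n=4$ we get $S(w)=\frac14I(w)$, which also follows by taking the trace of the curvature formula in \cite[Section 3]{fat}. The action displayed in \cite{fatkha4} is $-S$. Indeed, the function $T$ in the proof of \cite[Theorem 5.3]{fatkha4} satisfies
\[
xT(s)+yT(-s)=\frac{(x-y)^2(x+y)}{4xy\,s^2},\qquad s=\log\frac xy,
\]
and $\delta_j=-i\partial_j$. So the maximum found there is our minimum.
\end{remark}

\begin{theorem}\label{critical}
For $n\geq3$, the only critical point of $S$ among the Weyl factors of a given volume $\varphi(1)$ is the constant one.

\begin{proof}
By homogeneity, a constrained critical point is a critical point of the scale invariant quotient $S/\varphi(1)^{(n-2)/n}$. Replace $v$ by $v+\ell$ with $\ell\geq0$. This translates $\mu_v$ by $(\ell,\ell)$, which preserves $X-Y$ and does not increase $|\sigma|$. On the diagonal, the integrand of \eqref{Sformula} is $\kappa_n/X$. Off the diagonal it is
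\[
\frac{1}{n|X-Y|}\;|\sigma|\cdot\sigma\coth\sigma\cdot\sum_j\Big(\frac{\sinh (t_j\sigma)}{\sigma}\Big)^2,
\]
which increases with $|\sigma|$. So $S$ is non-increasing in $\ell$, while the volume $\varphi_0((v+\ell)^{n/(n-2)})$ has positive derivative. If $w$ is not constant, then $S>0$, and the quotient has negative derivative. Constants are critical because they minimize $S$.
\end{proof}
\end{theorem}

\section{Yamabe Flow and its A Priori Estimates} \label{YF}

From now on $n=4$. In this section we define the flow and bound its smooth solutions, uniformly in time.

\subsection{Convexity of the action for $\Tf$.}

In dimension four $\varphi(a)=(aw,w)$. Thus $w$ is the positive vector in $\cH$ that represents the volume form, and the volume is $\|w\|_2^2$. We give the conformal class $\cP$ the metric induced from $\cH$. For $\theta=0$ this is, up to a constant, the usual metric $\int|\dot g|_g^2\,dvol_g$. We normalize the action as
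\[
E(w)=2S(w)=\frac12\sum_j\varphi_0(A_j^*wA_j),\qquad A_j=w^{-1}\partial_jw .
\]
Its derivative in a selfadjoint direction $z$ is
\begin{equation}\label{dE}
(G(w),z)=\frac12\sum_j\varphi_0\big(\partial_jz\,(A_j+A_j^*)-zA_jA_j^*\big),
\end{equation}
where the gradient $G(w)$ is
\begin{align}
G(w)&=-\frac12\sum_j\big(\partial_j(A_j+A_j^*)+A_jA_j^*\big)\nonumber\\
&=\frac12\big(w^{-1}\triangle w+(\triangle w)w^{-1}\big)+\frac12\sum_j\big(A_j^2+A_j^{*2}-A_jA_j^*\big).\label{grad}
\end{align}

\begin{definition}
The Yamabe flow on $\Tf$ is the equation
\begin{equation}\label{flow}
\dot w=-G(w).
\end{equation}
A smooth solution is a solution that is a smooth map from an interval to $\cP\subset C^\infty(\Tf)$.
\end{definition}

For $\theta=0$ and $g=w\sum dx_j^2$ one has $G(w)=\frac13\mathrm{Scal}_g\,w$, so \eqref{flow} reads $\dot g=-\frac13\mathrm{Scal}_g\,g$. The convexity in the next lemma reflects the joint convexity of $(a,w)\mapsto a^*w^{-1}a$ \cite{lierus}. We need the exact form of the Hessian.

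\begin{lemma}\label{convex}
The function $E$ is convex on $\cP$, and $(G(w),w)=E(w)$. For $z=z^*$, the derivative $G'(w)z$ is the selfadjoint part of
\begin{equation}\label{L}
L_wz=-\sum_j\partial_j\big(w^{-1}\partial_j(zw^{-1})\,w^2\big)\,w^{-1}.
\end{equation}
For every smooth $z$, with $\dot A_j=w^{-1}\partial_j(zw^{-1})w$, we have
\begin{equation}\label{hess}
(L_wz,z)=\sum_j\varphi_0(\dot A_j^*w\dot A_j)=\sum_j\|w^{-1/2}\partial_j(zw^{-1})\,w\|_2^2 .
\end{equation}

\begin{proof}
Let $w'\in\cP$ and $A_j'=w'^{-1}\partial_jw'$. Inserting $\partial_jw'=w'A_j'=A_j'^*w'$ in \eqref{dE} gives
\[
E(w')-(G(w),w')=\frac12\sum_j\varphi_0\big((A_j'-A_j)^*w'(A_j'-A_j)\big)\geq0 .
\]
The case $w'=w$ shows that $(G(w),w)=E(w)$. Hence $E$ lies above its tangent planes and is convex. The derivative of $A_j$ in the direction $z$ is $\dot A_j$. So taking $w'=w+\varepsilon z$ shows that the Hessian is $\sum\varphi_0(\dot A_j^*w\dot A_j)$. Polarization and integration by parts give \eqref{L} and \eqref{hess}.
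\end{proof}
\end{lemma}

The next lemma consists mostly of standard properties of convex gradient flows \cite{bre}.

\begin{lemma}\label{mono}
Let $w,w'$ be smooth solutions on $[0,T]$. Then $\|w-w'\|_2$, $\|w\|_2$, $E(w)$ and $\|\dot w\|_2$ are non-increasing, $\varphi_0(w)$ is non-decreasing, and $t\|\dot w(t)\|_2\leq\|w(0)\|_2$.

\begin{proof}
Convexity gives $(G(w)-G(w'),w-w')\geq0$. Moreover,
\begin{gather*}
\tfrac{d}{dt}\|w\|_2^2=-2E,\qquad \dot E=-\|\dot w\|_2^2,\\
\tfrac{d}{dt}\|\dot w\|_2^2=-2(L_w\dot w,\dot w),\qquad \tfrac{d}{dt}\varphi_0(w)=\tfrac12\sum_j\|A_j\|_2^2 .
\end{gather*}
These prove the monotonicity statements, and then
\[
\frac{t^2}2\|\dot w(t)\|_2^2\leq-\int_0^ts\dot E\,ds\leq\int_0^tE\,ds\leq\frac12\|w(0)\|_2^2. \qedhere
\]
\end{proof}
\end{lemma}

\subsection{Bounds for the Weyl factor.}

We bound $w$ and $w^{-1}$ by De Giorgi's iteration \cite{deg}, with spectral projections in place of level sets.

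\begin{lemma}\label{level}
Along a smooth solution, for every $\ell>0$,
\begin{align}
\tfrac d{dt}\|(w-\ell)_+\|_2^2&\leq-4\|d(\sqrt w-\sqrt \ell)_+\|_2^2,\label{up}\\
\tfrac d{dt}\|(\ell-w)_+\|_2^2&\leq-4\|d(\sqrt \ell-\sqrt w)_+\|_2^2.\label{down}
\end{align}
In particular the flow preserves scalar bounds $a\leq w\leq b$.

\begin{proof}
Let $\phi$ be smooth and non-decreasing, and assume that it is either convex with $\phi(0)=0$, or non-positive. In both cases $\phi(x)\leq x\,\phi[x,y]$ for $x,y>0$. By \eqref{dE} and the symmetry of $\mu_w$,
\begin{align*}
(G(w),\phi(w))&=\frac12\int\Big(\phi[x,y]\Big(\frac1x+\frac1y\Big)-\frac{\phi(x)}{x^2}\Big)d\mu_w\\
&\geq\frac14\int\phi[x,y]\Big(\frac1x+\frac1y\Big)d\mu_w .
\end{align*}
Let $\psi'(x)=(\phi'(x)/x)^{1/2}$. The Cauchy-Schwarz inequality and the convexity of $1/x$ give $\psi[x,y]^2\leq\frac12\phi[x,y](1/x+1/y)$. So \eqref{chain} yields
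\[
(G(w),\phi(w))\geq\tfrac12\|d\psi(w)\|_2^2 .
\]
Apply this to mollifications of $(x-\ell)_+$ and $-(\ell-x)_+$. The corresponding $\psi$ can be taken to converge locally uniformly to $2(\sqrt x-\sqrt\ell)_+$ and $-2(\sqrt\ell-\sqrt x)_+$, and the inequality passes to the limit by lower semicontinuity of $\|d\cdot\|_2$. It remains to use $\frac d{dt}\varphi_0(f(w))=\varphi_0(f'(w)\dot w)$, valid for $C^1$ functions $f$.
\end{proof}
\end{lemma}

\begin{proposition}\label{degiorgi}
There is an absolute constant $\varepsilon_0>0$ such that every smooth solution on $[0,t]$, with $w(0)=w_0$, has the following properties.

\textnormal{(i)} If $\ell\geq2\|w_0\|_2$ and $\|(w_0-\ell)_+\|_2\leq\varepsilon_0t$, then $w(t)\leq2\ell$.

\textnormal{(ii)} With $m=\varphi_0(w_0)$ and $\eta=m^2/(4\|w_0\|_2^2)$, we have $w(t)\geq\min(m/4,\varepsilon_0\eta t)$.

\begin{proof}
Put $t_j=(1-2^{-j})t$. The constants $c,C$ below are absolute.

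(i) Let $\ell_j=(2-2^{-j})\ell$, $Y_j=\|(w(t_j)-\ell_j)_+\|_2$ and $u_j=(\sqrt w-\sqrt{\ell_j})_+$. The support of $u_j$ has trace at most $\|w_0\|_2^2/\ell^2\leq1/4$. For $x\geq\ell_{j+1}$,
\[
(\sqrt x-\sqrt{\ell_j})^2\geq\frac{(x-\ell_j)^2}{4x}\geq2^{-j-4}(x-\ell_{j+1}).
\]
Since $\|(w-\ell_{j+1})_+\|_2$ is non-increasing, Lemma \ref{sob}(i) gives
\[
C\|du_j\|_2^2\geq\|u_j^2\|_2\geq2^{-j-4}Y_{j+1}\qquad\text{on }[t_j,t_{j+1}].
\]
Integrating \eqref{up} over this interval, we get $Y_{j+1}\leq C_14^jY_j^2/t$ with $C_1$ absolute. If $\varepsilon_0\leq1/(4C_1)$, induction gives $Y_j\leq4^{-j}\varepsilon_0t$. Therefore $\|(w(t)-2\ell)_+\|_2\leq Y_j\to0$.

(ii) At every time, Lemma \ref{mono} and the Cauchy-Schwarz inequality give
\[
m\leq\varphi_0(w)\leq m/2+\|w_0\|_2\,\varphi_0(1_{w\geq m/2})^{1/2}.
\]
Hence $\varphi_0(1_{w<m/2})\leq1-\eta$. Let $\ell=\min(m/4,\varepsilon_0\eta t)$, $\ell_j=(1+2^{-j})\ell$ and $Z_j=\|(\ell_j-w)_+\|_2^2$. Since $(\sqrt{\ell_j}-\sqrt x)_+\geq(\ell_j-x)_+/(2\sqrt{\ell_j})$, it follows from \eqref{down} and Lemma \ref{sob}(i) that
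\[
\dot Z_j\leq-c\eta\ell^{-1}\|(\ell_j-w)_+\|_4^2 .
\]

We claim that $\varphi_0(1_{w<\ell_j})\leq16^{-j}$ on $[t_j,t]$. This is trivial for $j=0$. If it holds for $j$, then on $[t_j,t]$ we have $Z_j\leq4\ell^216^{-j}$ and, by H\"older's inequality, $\|(\ell_j-w)_+\|_4^2\geq4^jZ_j$. So on $[t_{j+1},t]$,
\[
\varphi_0(1_{w<\ell_{j+1}})\leq4^{j+1}\ell^{-2}Z_j\leq4^{j+2}16^{-j}\exp(-c\,2^{j-1}\eta t/\ell).
\]
As $\eta t/\ell\geq1/\varepsilon_0$, this is at most $16^{-j-1}$ for all $j$ once $\varepsilon_0$ is small. The claim follows, and it implies $w(t)\geq\ell$.
\end{proof}
\end{proposition}

\subsection{Bounds for the derivatives.}

Lemma \ref{mono} bounds $G(w)$ in $\cH$. The quadratic terms in \eqref{grad} scale like the leading term, but they can be controlled without any smallness assumption.

\begin{lemma}\label{H2}
If $w\in\cP$ and $0<a\leq w\leq b$, then
\[
|w|_2+|w^{-1}|_2\leq C(a,b)\,(1+\|G(w)\|_2).
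\]

\begin{proof}
Put $N^2=\sum_{j,k}\|\partial_kA_j\|_2^2$. Since $wA_j=\partial_jw$, integration by parts and H\"older's inequality give
\[
a\|A_j\|_4^4\leq\varphi_0(wA_jA_j^*A_jA_j^*)=-\varphi_0\big(w\,\partial_j(A_j^*A_jA_j^*)\big)\leq3bN\|A_j\|_4^2 .
\]
So $\|A_j\|_4^2\leq CN$. It follows that
\[
\partial_k\partial_jw=w(A_kA_j+\partial_kA_j),\qquad\partial_k\partial_j(w^{-1})=(A_jA_k-\partial_kA_j)w^{-1}
\]
have norm at most $CN$ in $\cH$. Since $G$ commutes with $\alpha_s$, we have
\begin{equation}\label{equiv}
\partial_kG(w)=G'(w)\partial_kw .
\end{equation}
For $z=\partial_kw$, the element $\dot A_j$ in \eqref{hess} is $\partial_kA_j$. Therefore
\[
aN^2\leq\sum_k(\partial_kG(w),\partial_kw)=(G(w),\triangle w)\leq CN\|G(w)\|_2 ,
\]
and $N\leq C\|G(w)\|_2$.
\end{proof}
\end{lemma}

The space $H^2$ is critical in dimension four. We get past it by means of the G\aa rding inequality
\begin{equation}\label{garding}
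\mathrm{Re}\,(L_wz,z)_r\geq M^{-1}|z|_{r+1}^2-M|z|_r^2,\qquad z\in H^{r+1},
\end{equation}
for some $r>0$. The first part of the next lemma uses the holomorphic perturbation argument behind \v{S}ne\u{\i}berg's theorem \cite{sne}.

\begin{lemma}\label{gard}
\textnormal{(i)} Given $a,b,D>0$, there are $r>0$ and $M$ such that \eqref{garding} holds for all $w\in\cP$ with $a\leq w\leq b$ and $\|G(w)\|_2\leq D$.

\textnormal{(ii)} Given $\rho>2$ and a compact set $\mathcal K\subset\cP^\rho$, there is an $M$ such that \eqref{garding} holds with $r=\rho-1$ for all $w\in\mathcal K$.

\begin{proof}
(i) The constants here depend only on $a,b,D$. By Lemmas \ref{H2} and \ref{sob}(ii), multiplication by $w^{\pm1}$ on either side is bounded on $H^\sigma$ for $|\sigma|\leq3/2$. Hence \eqref{L} shows that $L_w:H^{\sigma+1}\to H^{\sigma-1}$ has norm at most $C$ for $|\sigma|\leq1/2$. Also $|z|_1\leq C|zw^{-1}|_1$, so \eqref{hess} gives
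\[
(L_wz,z)\geq2c|z|_1^2-|z|_0^2
\]
for some $c>0$. For a finite Fourier sum $u$, the function
\[
f(\zeta)=(L_w\Lambda^{-\zeta}u,\Lambda^{\bar\zeta}u)
\]
is entire, and $|f(\zeta)|\leq C|u|_1^2$ for $|\mathrm{Re}\,\zeta|\leq1/2$. By the Schwarz lemma, $|f(r)-f(0)|\leq4Cr|u|_1^2$ for $0<r<1/2$. Choose such an $r$ with $4Cr\leq c$, and put $u=\Lambda^rz$. We obtain
\[
\mathrm{Re}\,(L_wz,z)_r=\mathrm{Re}\,f(r)\geq c|z|_{r+1}^2-|z|_r^2 ,
\]
which extends to $H^{r+1}$ by density.

(ii) By Lemma \ref{sob}(iii), $w\mapsto L_w$ is continuous from $\cP^\rho$ to the bounded operators $H^{r+1}\to H^{r-1}$. If $w'$ is smooth, then $L_{w'}-w'^{-1}\Lambda^2$ has order one, so Lemma \ref{sob}(iv) shows that $\Lambda^{r-1}L_{w'}-w'^{-1}\Lambda^{r+1}$ is bounded from $H^r$ to $H^0$. Thus
\[
\mathrm{Re}\,(L_{w'}z,z)_r\geq\|w'\|^{-1}|z|_{r+1}^2-C_{w'}|z|_r|z|_{r+1}.
\]
Each $w\in\cP^\rho$ has a neighborhood whose elements have operator norm at most $2\|w\|$, and on which any two of the operators $L$ differ by at most $1/(4\|w\|)$. This neighborhood contains a smooth $w'$. So the last inequality holds throughout it, with leading coefficient $1/(4\|w\|)$ and the same $C_{w'}$. Young's inequality and a finite cover of $\mathcal K$ finish the proof.
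\end{proof}
\end{lemma}

\begin{proposition}\label{apriori}
Let $w$ be a smooth solution on $[0,T]$ with $0<a\leq w(0)\leq b$. For every $k$ and every $\tau>0$,
\[
|w(t)|_k\leq C(k,\tau,a,b),\qquad\tau\leq t\leq T .
\]
If in addition $w(0)$ lies in a bounded subset $\mathcal B$ of $C^\infty(\Tf)$, then $|w(t)|_k\leq C(k,a,b,\mathcal B)$ on $[0,T]$. The constants do not depend on $T$.

\begin{proof}
By Lemmas \ref{level} and \ref{mono}, we have $a\leq w\leq b$ and $\|G(w)\|_2=\|\dot w\|_2\leq D=2b/\tau$ for $t\geq\tau/2$. Suppose that \eqref{garding} holds along the solution on $[t_0,T]$, where $t_0\geq\tau/2$ and $r>0$. We claim that for every $t_1>t_0$,
\begin{equation}\label{step}
|w(t)|_{r+2}\leq C(r,M,a,b,D,t_1-t_0),\qquad t_1\leq t\leq T.
\end{equation}

For selfadjoint $z$ we have $(G'(w)z,z)_r=\mathrm{Re}\,(L_wz,z)_r$, because $\Lambda^{2r}z$ is selfadjoint. We also use the interpolation inequality
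\begin{equation}\label{interp}
|z|_r\leq|z|_0^{1/(r+1)}|z|_{r+1}^{r/(r+1)}.
\end{equation}
First take $z=\dot w$, which solves $\dot z=-G'(w)z$. By \eqref{garding} and \eqref{interp}, $y=|z|_r^2$ satisfies
\[
\dot y\leq-2M^{-1}D^{-2/r}y^{1+1/r}+2My .
\]
Hence $\dot y\leq-cy^{1+1/r}$ whenever $y$ exceeds a fixed constant, and so
\begin{equation}\label{ode}
y(t)\leq C\big(1+(t-t_0)^{-r}\big),\qquad y(t)\leq\max(C,y(t_0)).
\end{equation}
Next take $z=\partial_jw$. By \eqref{equiv} and \eqref{garding},
\[
M^{-1}|z|_{r+1}^2\leq M|z|_r^2+|\dot w|_r|z|_{r+1}.
\]
Here $|z|_0$ is bounded by Lemma \ref{H2}. So \eqref{interp} and \eqref{ode} bound $|z|_{r+1}$, which proves \eqref{step}.

Lemma \ref{gard}(i) and \eqref{step} now bound $w$ in $H^{\rho_1}$ for some $\rho_1>2$. Choose $\rho$ with $\max(2,\rho_1-\frac12)<\rho<\rho_1$. Since $w\geq a$, the solution stays in a fixed compact subset of $\cP^\rho$. Then Lemma \ref{gard}(ii) and \eqref{step} bound $w$ in $H^{\rho+1}$, a gain of at least half a derivative. Finitely many such steps, with total waiting time at most $\tau/2$, reach $H^k$.

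For the second assertion, all the norms $|\dot w(0)|_r=|G(w(0))|_r$ are bounded in terms of $a$ and $\mathcal B$. We take $D$ to be a bound for $|\dot w(0)|_0$ and repeat the argument with $t_0=t_1=0$, using the second inequality in \eqref{ode}.
\end{proof}
\end{proposition}

\section{Existence and Convergence of the Flow} \label{EC}

In this section we solve the flow for smooth initial data, and then pass to the completion of the conformal class.

\subsection{Smooth initial data.}

\begin{proposition}\label{exist}
Every $w_0\in\cP$ is the initial value of a unique smooth solution on $[0,\infty)$.

\begin{proof}
Uniqueness follows from Lemma \ref{mono}, so it suffices to solve on each interval $[0,T]$. Let $\Sigma$ be the set of $s\in[0,1]$ for which there is a smooth solution on $[0,T]$ starting at $1-s+sw_0$. It contains $0$.

If $s_i\in\Sigma$ converge, the corresponding solutions are Cauchy in $C([0,T];\cH)$ by Lemma \ref{mono}. They have a common positive lower bound, and by Proposition \ref{apriori} they are bounded in every $H^k$. So they converge in every $C([0,T];H^k)$ to a smooth solution. Thus $\Sigma$ is closed.

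To see that $\Sigma$ is open, we work with the selfadjoint parts of the Sobolev spaces and put
\[
\mathcal X=L^2(0,T;H^5)\cap H^1(0,T;H^3),\qquad\mathcal Y=L^2(0,T;H^3)\times H^4 .
\]
We use Lions' theorem for the triple $H^5\subset H^4\subset H^3$ \cite[Chapters 1 and 3]{liomag}. It states that $\mathcal X$ embeds continuously in $C([0,T];H^4)$, and that $z\mapsto(\dot z+B(t)z,z(0))$ is an isomorphism $\mathcal X\to\mathcal Y$ whenever $B(t):H^5\to H^3$ is a continuous family with $(B(t)z,z)_4\geq c|z|_5^2-C|z|_4^2$ and $c>0$.

By \eqref{grad} and Lemma \ref{sob}(iii), $\Phi(w)=(\dot w+G(w),w(0))$ is a smooth map to $\mathcal Y$ from the open set of paths in $\mathcal X$ with values in $\cP^4$. At a smooth solution $w$ its derivative is an isomorphism, by Lions' theorem and Lemma \ref{gard}(ii) with $\rho=5$. The inverse function theorem gives a locally unique solution $\Psi(v)\in\mathcal X$, which depends smoothly on the initial value $v$ near $w(0)$ in $H^4$.

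For its regularity we use the parameter trick of \cite{ang}. The group $\alpha$ acts continuously on $\mathcal X$ and commutes with $\Phi$, so $\alpha_x\Psi(v)=\Psi(\alpha_xv)$ for small $x\in\mathbb{R}^4$. If $v$ is smooth, the right side is smooth in $x$. Hence $\Psi(v)\in C([0,T];H^k)$ for all $k$, and \eqref{flow} gives smoothness in time. Thus $\Sigma$ is open, and $1\in\Sigma$.
\end{proof}
\end{proposition}

\subsection{Convergence to a flat metric.}

The completion of the conformal class is the closure $\cH^+$ of $\cP$ in $\cH$. It consists of all positive square integrable operators affiliated with the von Neumann algebra, that is, of all Weyl factors of finite volume.

\begin{theorem}\label{main}
Let $\theta$ be arbitrary and $0\neq w_0\in\cH^+$. There is a unique continuous path $w:[0,\infty)\to\cH$ with $w(0)=w_0$ that is a smooth solution of the Yamabe flow on $(0,\infty)$. Along it the Einstein-Hilbert action decreases to $0$. There is a constant $\lambda$, with $0<\varphi_0(w_0)\leq\lambda\leq\|w_0\|_2$, such that for every $k$
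\begin{equation}\label{rate}
|w(t)-\lambda|_k\leq C_k\,e^{-t/\lambda},\qquad t\geq1 .
\end{equation}
The exponent $1/\lambda$, which is the first nonzero eigenvalue of the limiting Laplacian, cannot be improved in general.

\begin{proof}
Uniqueness follows from Lemma \ref{mono} and continuity at $0$. For existence, choose $w_{0,i}\in\cP$ converging to $w_0$. The solutions $w_i$ of Proposition \ref{exist} converge in $\cH$, uniformly on $[0,\infty)$, to a continuous path $w$.

Fix $\tau>0$. Choose $v\in\cP$ with $\|v-w_0\|_2<\varepsilon_0\tau$, and then $\ell\geq\max(\|v\|,2\sup_i\|w_{0,i}\|_2)$. For $u=(w_{0,i}-\ell)_+$ we have
\[
\|u\|_2^2=(w_{0,i}-\ell,u)\leq(w_{0,i}-v,u).
\]
So $\|u\|_2\leq\|w_{0,i}-v\|_2\leq\varepsilon_0\tau$ for large $i$. Also $\varphi_0(w_{0,i})\to\varphi_0(w_0)>0$. Proposition \ref{degiorgi} therefore gives bounds $0<a\leq w_i(\tau)\leq b$ that are uniform for large $i$. By Proposition \ref{apriori}, the $w_i$ are bounded in every $H^k$ on $[2\tau,\infty)$, so they converge there in every $H^k$. Since $\tau$ is arbitrary, $w$ is a smooth solution on $(0,\infty)$. On $[1,\infty)$ it is bounded in every $H^k$ and bounded below by a positive constant.

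By Lemma \ref{mono}, $m(t)=\varphi_0(w(t))$ increases to a limit $\lambda$, and $\varphi_0(w_0)\leq\lambda\leq\|w(t)\|_2$ for all $t\geq0$. Let $V=\|w-m\|_2^2=\|w\|_2^2-m^2$. Then
\begin{equation}\label{mean}
0\leq\lambda-m\leq V/\lambda ,
\end{equation}
and
\begin{equation}\label{var}
\dot V=-2E-m\sum_j\|A_j\|_2^2\leq-\Big(\frac1{\|w\|}+\frac m{\|w\|^2}\Big)\|dw\|_2^2 .
\end{equation}
Since $\|dw\|_2^2\geq V$, the quantity $V$ decays exponentially. By \eqref{mean} and interpolation, $w-\lambda$ decays exponentially in every $H^k$, and hence in operator norm. So the coefficient in \eqref{var} differs from $2/\lambda$ by a function integrable on $[1,\infty)$, and $V\leq Ce^{-2t/\lambda}$.

Interpolating again, we get $|w-\lambda|_k\leq C_ke^{-3t/(4\lambda)}$ for all $k$. By \eqref{grad}, for $k\geq3$,
\[
\dot w+\lambda^{-1}\triangle w=f,\qquad|f|_k\leq C|w-\lambda|_{k+2}^2\leq Ce^{-3t/(2\lambda)} .
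\]
On elements of trace zero, $e^{-t\triangle/\lambda}$ has norm $e^{-t/\lambda}$ in $H^k$. Duhamel's formula therefore gives $|w-m|_k\leq C_ke^{-t/\lambda}$. Together with \eqref{mean} this proves \eqref{rate}, and it follows that $E\to0$.

To see that the rate is optimal, let $e=U_1+U_1^*$ and $w_0=1+\varepsilon e$, with $\varepsilon>0$ small. Then $1-2\varepsilon\leq w\leq1+2\varepsilon$ and $\lambda\geq1$, and \eqref{var} gives $V\leq2\varepsilon^2\exp(-3t/2)$. Put $\beta=(w,e)$, so that $\beta(0)=2\varepsilon$. In \eqref{dE} take $z=e$ and write $A_1=\lambda^{-1}\partial_1w+(w^{-1}-\lambda^{-1})\partial_1w$. Using \eqref{mean}, the Poincar\'e inequality and \eqref{var}, we find
\[
|\dot\beta+\beta/\lambda|\leq C\big(\|w-\lambda\|_2^2+\|dw\|_2^2\big)\leq-C'\dot V ,
\]
with constants independent of $\varepsilon$. Integration by parts gives $\int_0^\infty\exp(t)(-\dot V)\,dt\leq6\varepsilon^2$. Hence $\exp(t/\lambda)\beta(t)\geq2\varepsilon-6C'\varepsilon^2>0$ for all $t$.
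\end{proof}
\end{theorem}

\begin{remark}
Since $G$ is homogeneous of degree zero, $\tilde w=w/\|w\|_2$ solves the volume preserving flow $d\tilde w/ds=-G(\tilde w)+E(\tilde w)\tilde w$ in the time $ds=dt/\|w\|_2$. Every normal state of the von Neumann algebra has the form $(\,\cdot\,w_0,w_0)$ with $w_0\in\cH^+$. So the normalized flow carries every normal state to the trace $\varphi_0$.
\end{remark}

\begin{remark}
Dimension four is used twice: the action is convex for the $L^2$ metric, and the resulting $H^2$ bound is critical. Our argument does not settle convergence in the other dimensions covered by Theorem \ref{bounds}. It also depends on the metric of the conformal class. The gradient in \cite{fat} is taken for $\varphi_0(\dot h^2)$ and defines a different flow, which is not the Yamabe flow when $\theta=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ang} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

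\bibitem{bcd} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{bhumar} T. A. Bhuyain, M. Marcolli, \emph{The Ricci flow on noncommutative two-tori}, Lett. Math. Phys. 101 (2012), 173--194.

\bibitem{bra} L. H. Brandenburg, \emph{On identifying the maximal ideals in Banach algebras}, J. Math. Anal. Appl. 50 (1975), 489--510.

\bibitem{bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{con} A. Connes, \emph{$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris S\'er. A-B 290 (1980), A599--A604.

\bibitem{conmos} A. Connes, H. Moscovici, \emph{Modular curvature for noncommutative two-tori}, J. Amer. Math. Soc. 27 (2014), 639--684.

\bibitem{contre} A. Connes, P. Tretkoff, \emph{The Gauss-Bonnet theorem for the noncommutative two torus}, in: Noncommutative geometry, arithmetic, and related topics, Johns Hopkins Univ. Press, 2011, 141--158.

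\bibitem{deg} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino (3) 3 (1957), 25--43.

\bibitem{duv} R. Duvenhage, \emph{Noncommutative Ricci flow in a matrix geometry}, arXiv:1310.2900.

\bibitem{fat} F. Fathizadeh, \emph{On the scalar curvature for the noncommutative four torus}, J. Math. Phys. 56 (2015), 062303.

\bibitem{fatkha2} F. Fathizadeh, M. Khalkhali, \emph{Scalar curvature for the noncommutative two torus}, J. Noncommut. Geom. 7 (2013), 1145--1183.

\bibitem{fatkha4} F. Fathizadeh, M. Khalkhali, \emph{Scalar curvature for noncommutative four-tori}, J. Noncommut. Geom. 9 (2015), 473--503; arXiv:1301.6135.

\bibitem{ghokha} A. Ghorbanpour, M. Khalkhali, \emph{Spectral geometry of functional metrics on noncommutative tori}, arXiv:1811.04004.

\bibitem{hapon} H. Ha, R. Ponge, \emph{Laplace-Beltrami operators on noncommutative tori}, arXiv:1905.09048.

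\bibitem{lierus} E. H. Lieb, M. B. Ruskai, \emph{Some operator inequalities of the Schwarz type}, Adv. Math. 12 (1974), 269--273.

\bibitem{liomag} J.-L. Lions, E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.

\bibitem{liu} Y. Liu, \emph{Hypergeometric function and modular curvature}, arXiv:1711.01664.

\bibitem{nsz} T. D. H. van Nuland, F. Sukochev, D. Zanin, \emph{Local invariants of conformally deformed non-commutative tori II: multiple operator integrals}, arXiv:2303.04686.

\bibitem{rie} M. A. Rieffel, \emph{$C^*$-algebras associated with irrational rotations}, Pacific J. Math. 93 (1981), 415--429.

\bibitem{ros} J. Rosenberg, \emph{Noncommutative variations on Laplace's equation}, Anal. PDE 1 (2008), 95--114.

\bibitem{sne} I. Ja. \v{S}ne\u{\i}berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. 9 (1974), 214--229.

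\bibitem{yanyan} F. Yang, Z. Yang, \emph{Higher-order heat estimates and semilinear heat equations on the noncommutative torus}, arXiv:2605.25513.

\bibitem{ye} R. Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. 39 (1994), 35--50.

\end{thebibliography}

\end{document}
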